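\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Tours from coin flips: Uniform covers\\ without matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The four-thirds conjecture for the traveling salesman problem predicts
that every 3-edge-connected, cubic graph has a convex combination of
tours using each edge at most $\frac{8}{9}$ times on average.  Haddadan,
Newman and Ravi showed how to achieve $\frac{18}{19}$ in polynomial
time.  Their proof relies on cycle covers that meet all 3- and 4-edge
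cuts and on the polyhedral analysis of Christofides' algorithm.

We give an elementary, self-contained proof of their theorem.  We pick an
even subgraph uniformly at random and connect its components with a
doubled minimum spanning tree.  The analysis is a count of components
along an ear decomposition.  It applies to all 3-edge-connected graphs and
gives the constant $\frac{11}{12}$, which also improves the bound of
$\frac{17}{18}$ due to Haddadan and Newman.  For every fixed
$\epsilon>0$, we achieve $\frac{11}{12}+\epsilon$ in deterministic
polynomial time.
\end{abstract}

\section{Introduction}

In the {\bf traveling salesman problem (TSP)}, we are given a graph
$G=(V,E)$ with nonnegative edge weights and we seek a cheapest {\em
tour}: a multiset of edges that connects all of $V$ and has even degree
at each vertex.  According to the four-thirds conjecture, some tour costs
at most $\frac43$ times the value of the subtour elimination relaxation.
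Wolsey's analysis of Christofides' algorithm gives the factor
$\frac32$~\cite{Wol80}, and Karlin, Klein and Oveis Gharan lowered this by
a tiny constant~\cite{KKO22}.  The factor $\frac43$ is known in special
cases; see \cite{Bha26} for a recent one.

The conjecture can be stated without weights: for each feasible point $x$
of the relaxation, $\frac43x$ should dominate (i.e., be coordinatewise at
least) a convex combination of incidence vectors of
tours~\cite{Goe95,CV04}.  Points that are constant on their support lead to
the following notion.

\begin{definition}
An $\alpha$-uniform cover of $G=(V,E)$ is a convex combination of
incidence vectors of tours of $G$ that is dominated by the everywhere
$\alpha$ vector $\{\alpha\}^E$.
\end{definition}

In a 3-edge-connected, cubic graph, the everywhere $\frac23$ vector is
feasible, so Wolsey's analysis provides a 1-uniform cover.  Seb\H{o} asked
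for a constant below 1 and drew attention to the following case of the
four-thirds conjecture~\cite{SBS14}.

\begin{conjecture}\label{conj:sebo}
Every 3-edge-connected, cubic graph has an $\frac89$-uniform cover.
\end{conjecture}

The first constant below 1 is due to Haddadan, Newman and Ravi.

\begin{restatable}[Haddadan, Newman and Ravi \cite{HNR21}]{theorem}{thmHNR}
\label{thm:hnr}
Every 3-edge-connected, cubic graph has an $\frac{18}{19}$-uniform cover,
and such a cover can be found in polynomial time.
\end{restatable}

Their proof mixes two families of tours.  Both are built from a cycle cover
that meets every 3-edge and 4-edge cut.  The existence of this cycle cover
is a theorem of Kaiser and \v{S}krekovski~\cite{KS08}, and finding it takes
an algorithm of Boyd, Iwata and Takazawa~\cite{BIT13}.  The first family
then requires a decomposition of a fractional point into spanning trees.
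The second requires Wolsey's analysis, and hence the $T$-join polyhedron.
Haddadan and Newman later obtained $\frac{17}{18}$, the best previous
constant we know of, by combining matroid intersection and parity
correction with a procedure for gluing tours over 3-edge cuts~\cite{HN19}.

Our purpose is to prove Theorem \ref{thm:hnr} without any of these tools.
As in the first family of \cite{HNR21}, each of our tours is an even
subgraph plus a doubled tree on its components.  However, we make no
attempt to meet the small cuts: the even subgraph is uniformly random.
This distribution is preserved under contraction, so the weighted problem
reduces to bounding the expected number of components in an unweighted
graph.  The resulting constant is also smaller.

\begin{restatable}{theorem}{thmExist}\label{thm:exist}
Every 3-edge-connected graph has an $\frac{11}{12}$-uniform cover.
\end{restatable}

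\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
There is a deterministic algorithm that, given a 3-edge-connected graph
$G=(V,E)$ and a positive integer $L$, finds an
$(\frac{11}{12}+\frac{7}{L})$-uniform cover of $G$ in time
$2^{O(L)}|E|^{O(1)}$.
\end{restatable}

Theorem \ref{thm:hnr} follows by taking $L=228$.  Another consequence
concerns weighted, 3-edge-connected, cubic graphs in which the everywhere
$\frac23$ vector is optimal for the relaxation.  The cheapest tour in our
cover is then an $(\frac{11}{8}+\epsilon)$-approximation for large enough
$L$.  The earlier ratios were $\frac{17}{12}$ for this class~\cite{HN19} and
$\frac75$ for its node-weighted members~\cite{HNR21}.

\subsection{Outline and Organization}

Section \ref{sec:even} records two observations on uniformly random even
subgraphs, a model studied by Grimmett and Janson~\cite{GJ09}.  In Section
\ref{sec:ears}, we prove our main tool, a bound on the expected number of
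components.  The way we choose ears there is a weak form of Mader's
construction of 3-edge-connected graphs~\cite{Mad78}.  For planar cubic
graphs, our count is related by duality to the average number of components
in induced subgraphs of a triangulation, for which extremal results are
known~\cite{BDSS15,CSS18}.

In Section \ref{sec:uniform}, we prove Theorem \ref{thm:exist}, and in
Section \ref{sec:alg}, we prove Theorems \ref{thm:alg} and \ref{thm:hnr}.
We borrow two ideas from Chazelle, Rubinfeld and Trevisan~\cite{CRT05}:
writing the weight of a minimum spanning tree in terms of component counts,
and ignoring large components.  The remaining steps are standard.  We
derandomize by conditional expectations~\cite{AS16}, and we turn an
algorithm for cheap tours into a convex combination, in the spirit of Carr
and Vempala~\cite{CV02}, by multiplicative weights~\cite{AHK12}.  All of
these steps are proved below.

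\section{Preliminaries and Tools}\label{sec:prelim}

Graphs may have parallel edges but have no loops, and two parallel edges
form a cycle.  For a vertex set $S$ in a graph $H$, let $\delta_H(S)$ be the
set of edges with exactly one end in $S$, and let $H[S]$ be the subgraph
induced by $S$.  For $G=(V,E)$ and $A\subseteq E$, the graph $G/A$ arises by
shrinking each component of $(V,A)$ to a vertex and discarding loops.
Every cut of $G/A$ is a cut of $G$, so contraction preserves
3-edge-connectivity.  (We regard a single vertex as 3-edge-connected.)  For a
multiset $F$ of edges, $\chi^F_e$ is the multiplicity of $e$ in $F$, and
$w(F)=\sum_{e}w(e)\chi^F_e$.

\subsection{Random Even Subgraphs}\label{sec:even}

An {\em even subgraph} of $H$ is a set $C\subseteq E(H)$ that has even
degree at every vertex.  Its {\em components} are those of the graph
$(V(H),C)$, including the isolated vertices.  Under symmetric difference,
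the even subgraphs form a vector space $\cZ(H)$ over $\mathbb{F}_2$.  This
space is spanned by the cycles of $H$, and it has dimension
$|E(H)|-|V(H)|+1$ when $H$ is connected.  We write $C_H$ for a uniformly
random element of $\cZ(H)$.  Recall that a linear map sends the uniform
distribution to the uniform distribution on its image.

\begin{observation}\label{obs:prob}
Let $H$ be a 2-edge-connected graph.
\begin{itemize}
\item[(a)] Each edge of $H$ belongs to $C_H$ with probability $\frac12$.
\item[(b)] If two cycles of $H$ meet $D\subseteq E(H)$ in different
nonempty sets, then $\Pr[C_H\cap D=\emptyset]\leq\frac14$.
\item[(c)] A vertex of degree at least three is isolated in $C_H$ with
probability at most $\frac14$.
\end{itemize}
\end{observation}

\begin{proof}
For any $D\subseteq E(H)$, the set $C_H\cap D$ is uniform in
$\{C\cap D: C\in\cZ(H)\}$.  If $D$ is a single edge, this space has two
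elements, since every edge is on a cycle.  In (b), it has two distinct
nonzero elements, and thus at least four elements.  For (c), let $D$ be the
set of edges at the vertex.  Apply (b) to a cycle through the vertex and a
second cycle through an edge of $D$ that the first one misses.
\end{proof}

\begin{observation}\label{obs:contract}
Let $G=(V,E)$ and $A\subseteq E$.  Then $C_G\cap E(G/A)$ is a uniformly
random even subgraph of $G/A$.
\end{observation}

\begin{proof}
An even subgraph crosses each cut an even number of times, so
$C\mapsto C\cap E(G/A)$ is a linear map from $\cZ(G)$ to $\cZ(G/A)$.  It is
onto, because a cycle of $G/A$ extends to a cycle of $G$ by inserting a path
of edges from $A$ at each shrunken vertex it visits.
\end{proof}

\subsection{Counting Components Along Ears}\label{sec:ears}

An {\em ear} of a subgraph $H$ of $G$ is a path $P$ in $G$ of positive
length whose ends $u$ and $v$ lie in $H$ and whose edges and inner vertices
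do not.  We allow $u=v$, in which case $P$ is a cycle.  If $G$ is
2-edge-connected, then every nonempty subgraph $H\neq G$ has an ear: take an
edge outside $H$ with an end in $H$, and follow a cycle through this edge
until it returns to $H$.  Adding an ear preserves 2-edge-connectivity and
raises $|E(H)|-|V(H)|$ by one.

Let $\kappa(H)$ be the expected number of components of $C_H$ that contain
an edge.

\begin{lemma}\label{lem:step}
Let $H$ be connected and let $P$ be an ear of $H$ with ends $u$ and $v$.
Then
\[
\kappa(H\cup P)\;\leq\;\kappa(H)+\tfrac12
\Pr[\text{$u$ and $v$ are both isolated in $C_H$}].
\]
\end{lemma}

\begin{proof}
Let $H'=H\cup P$.  We have $|\cZ(H')|=2|\cZ(H)|$, and an even subgraph of
$H'$ contains either all or none of the edges of $P$.  So components that
use an edge of $P$ contribute exactly $\frac12$ to $\kappa(H')$.

Any other component counted by $\kappa(H')$ is a connected subgraph $K$ of
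$H$ with positive, even degrees.  An even subgraph of $H$ has $K$ as a
component if and only if it is the union of $E(K)$ and an even subgraph of
$H-V(K)$.  Hence, $K$ is a component of $C_H$ with probability
\[
p(K)=\frac{|\cZ(H-V(K))|}{|\cZ(H)|},
\]
and $\kappa(H)=\sum_K p(K)$.  Now replace $H$ by $H'$ in this fraction.  The
denominator doubles.  The numerator at most doubles, since avoiding $P$ is a
single linear condition.  Moreover, if $K$ contains $u$ or $v$, then the
numerator does not change, since no cycle of $H'-V(K)$ uses an edge of $P$.
Thus, no probability increases, and it is halved whenever $K$ contains $u$
or $v$.  This gives
\[
\kappa(H')\;\leq\;\frac12+\kappa(H)-\frac12
\sum_{K:\;V(K)\cap\{u,v\}\neq\emptyset}p(K).
\]
By the union bound, the last sum is at least the probability that $u$ and
$v$ are not both isolated in $C_H$.
\end{proof}

Next, we use 3-edge-connectivity to find an ear for which the probability in
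Lemma \ref{lem:step} is small.

\begin{lemma}\label{lem:ear}
Let $G$ be 3-edge-connected, and let $H\neq G$ be a 2-edge-connected
subgraph with $|E(H)|>|V(H)|$.  Then $H$ has an ear whose ends are both
isolated in $C_H$ with probability at most $\frac14$.
\end{lemma}

\begin{proof}
If all degrees in $H$ are at least three, then any ear will do, by
Observation \ref{obs:prob}(c).  Otherwise, some vertex $z$ has degree two.
The graph $H-z$ has at least as many edges as vertices, so it contains a
cycle.  We can therefore choose a minimal set $S\subset V(H)$ such that
$|\delta_H(S)|=2$ and $H[S]$ contains a cycle.

The graph $H[S]$ is 2-edge-connected.  Indeed, suppose that $S$ splits into
nonempty sets $S_1$ and $S_2$ joined by at most one edge of $H$.  Then
$|\delta_H(S_1)|+|\delta_H(S_2)|\leq4$, so both terms equal two.  The cycle
lies within $S_1$ or within $S_2$, contradicting the minimality of $S$.

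Deleting the two edges of $\delta_H(S)$ leaves $G$ connected.  In the
remaining graph, a shortest path from $S$ to $V(H)\setminus S$ is an ear of
$H$, say with ends $u\in S$ and $v\notin S$.  Take a cycle of $H[S]$ through
$u$ and a cycle of $H$ through $v$.  Both meet
$D=\delta_H(u)\cup\delta_H(v)$, and only the second has an edge at $v$.  Now
apply Observation \ref{obs:prob}(b).
\end{proof}

\begin{lemma}\label{lem:count}
If $G$ is a 3-edge-connected graph with $m$ edges, then the expected number
of components of $C_G$ is at most $1+\frac{5}{24}m$.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices.  We may assume $n\geq2$, so that all degrees are
at least three and $m\geq\frac32n\geq n+1$.  Build $G$ from a single vertex by
adding $m-n+1$ ears, choosing each ear after the second according to Lemma
\ref{lem:ear}.  Initially, $\kappa=0$.  By Lemma \ref{lem:step}, the first ear
adds at most $\frac12$ to $\kappa$.  The second adds at most $\frac14$, since
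it is attached to a cycle, which is selected in full with probability
$\frac12$.  Each later ear adds at most $\frac18$.  By Observation
\ref{obs:prob}(c), the expected number of isolated vertices of $C_G$ is at
most $\frac n4$.  In total, the expected number of components is at most
\begin{equation}\label{eq:count}
\frac12+\frac14+\frac{m-n-1}{8}+\frac n4\;=\;1+\frac{m+n-3}{8}.
\end{equation}
The lemma follows since $n\leq\frac23m$.
\end{proof}

\section{Uniform Covers}\label{sec:uniform}

Throughout this section, $G=(V,E)$ is a 3-edge-connected graph with at least
two vertices and $w$ is a nonnegative weight function on $E$.  We complete an
even subgraph $C$ to a tour with Kruskal's algorithm.  Starting from $(V,C)$,
scan the edges of $G$ in order of nondecreasing weight, and add an edge
whenever it joins two different components.  Let $T$ be the set of added
edges, and let $F_C$ consist of $C$ and two copies of $T$.  Then $F_C$ is a
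tour that uses each edge at most twice.

\begin{lemma}\label{lem:weight}
For $C=C_G$, we have $\Ex[w(F_C)]\leq\frac{11}{12}w(E)$.
\end{lemma}

\begin{proof}
For $t\geq0$, let $A_t=\{e\in E: w(e)\leq t\}$ and $G_t=G/A_t$.  Note that
\begin{equation}\label{eq:layers}
\int_0^\infty|E(G_t)|\,dt\;\leq\;\int_0^\infty|E\setminus A_t|\,dt\;=\;w(E).
\end{equation}
Let $c_t(C)$ be the number of components of $C\cap E(G_t)$ in $G_t$.  This is
also the number of components of $(V,C\cup A_t)$, which are the components
that remain once the algorithm has scanned $A_t$.  So exactly $c_t(C)-1$
edges of $T$ have weight greater than $t$, and
\begin{equation}\label{eq:cost}
w(F_C)=w(C)+2\int_0^\infty\big(c_t(C)-1\big)\,dt.
\end{equation}
By Observation \ref{obs:contract} and Lemma \ref{lem:count} applied to $G_t$,
we have $\Ex[c_t(C)-1]\leq\frac{5}{24}|E(G_t)|$.  By Observation
\ref{obs:prob}(a), we have $\Ex[w(C)]=\frac12w(E)$.  Therefore,
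\eqref{eq:layers} and \eqref{eq:cost} give
\[
\Ex[w(F_C)]\;\leq\;\Big(\frac12+2\cdot\frac{5}{24}\Big)w(E)
\;=\;\frac{11}{12}\,w(E).\qedhere
\]
\end{proof}

\thmExist*

\begin{proof}
Consider the finite zero-sum game in which one player picks a tour $F$ with
multiplicities at most two, the other picks an edge $e$, and the first pays
$\chi^F_e$ to the second.  By Lemma \ref{lem:weight}, against any probability
distribution $w$ on $E$, some tour pays at most $\frac{11}{12}$ in
expectation.  By the minimax theorem, some distribution on tours has
$\Ex[\chi^F_e]\leq\frac{11}{12}$ for every $e\in E$.
\end{proof}

\subsection{Algorithms for Uniform Covers}\label{sec:alg}

We first find a single cheap tour deterministically.

\begin{lemma}\label{lem:derand}
Given rational weights $w\geq0$ and a positive integer $L$, we can find an
even subgraph $C$ with $w(F_C)\leq(\frac{11}{12}+\frac4L)w(E)$ in
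deterministic time $2^{O(L)}$ times a polynomial in the size of $G$ and $w$.
\end{lemma}

\begin{proof}
For a connected subgraph $K$ of $G_t$, possibly a single vertex, let $D(K)$ be
the set of edges of $G_t$ with at least one end in $K$.  Call $K$ {\em small}
if $|D(K)|\leq L$.  Let $s_t(C)$ be the number of small components of
$C\cap E(G_t)$ in $G_t$, and define
\[
\Phi(C)=w(C)+2\int_0^\infty\big(s_t(C)-1\big)\,dt.
\]
Each edge touches at most two components, so
$0\leq c_t(C)-s_t(C)\leq\frac2L|E(G_t)|$.  By \eqref{eq:layers} and
\eqref{eq:cost},
\[
\Phi(C)\;\leq\;w(F_C)\;\leq\;\Phi(C)+\tfrac4L\,w(E).
\]
In view of Lemma \ref{lem:weight}, it suffices to find $C$ with
$\Phi(C)\leq\Ex[\Phi(C_G)]$.

We can list the small subgraphs $K$ of $G_t$ as follows.  Start with any one
vertex, and repeatedly branch on whether to add the first undecided edge that
touches the current subgraph.  Every decision concerns a new edge of $D(K)$,
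so depth $L$ is enough, and the list has at most $2^L|V|$ members.  Such a $K$
is counted by $s_t(C)$ exactly when $C\cap D(K)=E(K)$.  Furthermore, $G_t$
changes only when $t$ reaches an edge weight, and the integrand vanishes for
$t\geq\max_e w(e)$.  So, up to an additive constant, $\Phi(C)$ is an explicit
linear combination of the indicators of $O(2^L|V||E|)$ events of the form
$e\in C$ or $C\cap D(K)=E(K)$.

Let $Z_1,\dots,Z_d$ be a basis of $\cZ(G)$, and write $C_G=\sum_i b_iZ_i$ with
independent, uniform bits $b_i$.  Each of the above events is a system of
linear equations in these bits.  Thus, we can compute the expectation of
$\Phi(C_G)$, conditioned on the values of any of the bits, by Gaussian
elimination.  Fix the bits one at a time, each to a value that does not
increase the conditional expectation.  The resulting $C$ satisfies
$\Phi(C)\leq\Ex[\Phi(C_G)]$.
\end{proof}

To obtain a cover, we apply this lemma repeatedly, each time raising the
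weights of the edges just used.

\thmAlg*

\begin{proof}
Let $\eta=\frac1L$, $\alpha=\frac{11}{12}+4\eta$ and
$N=L^2\lceil\log_2|E|\rceil$.  Set $w_0(e)=1$ for all $e\in E$.  For
$i=1,\dots,N$, use Lemma \ref{lem:derand} to find a tour $F_i$ with
multiplicities at most two and $w_{i-1}(F_i)\leq\alpha\,w_{i-1}(E)$, and set
\[
w_i(e)=w_{i-1}(e)\big(1+\eta\chi^{F_i}_e\big)\qquad\text{for }e\in E.
\]
These weights have bit length polynomial in $N$, so the running time is as
claimed.

We have $w_i(E)=w_{i-1}(E)+\eta\,w_{i-1}(F_i)\leq(1+\eta\alpha)w_{i-1}(E)$.
Also, $\ln(1+y)\geq y-\frac{y^2}{2}\geq y-2\eta^2$ for $0\leq y\leq2\eta$.
Hence, every edge $e$ satisfies
\[
\eta\sum_{i=1}^N\chi^{F_i}_e-2\eta^2N\;\leq\;\ln w_N(e)\;\leq\;\ln w_N(E)
\;\leq\;\ln|E|+\eta\alpha N.
\]
Dividing by $\eta N$ and using $\ln|E|\leq\eta^2N$, we obtain
\[
\frac1N\sum_{i=1}^N\chi^{F_i}_e\;\leq\;\alpha+3\eta\;=\;\frac{11}{12}+\frac7L.
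\]
The average of $\chi^{F_1},\dots,\chi^{F_N}$ is the desired cover.
\end{proof}

\thmHNR*

\begin{proof}
Apply Theorem \ref{thm:alg} with $L=228$, and note that
$\frac{11}{12}+\frac{7}{228}=\frac{216}{228}=\frac{18}{19}$.
\end{proof}

\section{Concluding Remarks}

For $L=228$, the factor $2^{O(L)}$ in our running time is a very large
constant, which the algorithm of \cite{HNR21} does not incur.  It comes only
from derandomization.  By Lemma \ref{lem:weight} and Markov's inequality, a
random even subgraph meets the bound in Lemma \ref{lem:derand} with
probability $\Omega(\frac1L)$.  Sampling until this happens yields a cover as
in Theorem \ref{thm:alg} in expected time polynomial in both $L$ and $|E|$.

The constant in Lemma \ref{lem:weight} cannot be improved.  The bound
\eqref{eq:count} is exact for two vertices joined by three edges, and it stays
exact as we repeatedly replace a vertex by a triangle.  Indeed, each even
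subgraph extends to the triangle in two ways.  These create zero and two new
components if the vertex was isolated, and zero and one otherwise.  So the
expected number of components grows by
$\frac14\cdot1+\frac34\cdot\frac12=\frac58$, while $m+n$ grows by five.  With
unit weights, $\Ex[w(F_C)]/w(E)$ therefore tends to $\frac{11}{12}$ on these
graphs.  A proof of Conjecture \ref{conj:sebo} along these lines would need a
different distribution on even subgraphs.

\end{document}
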